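\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Comment on replica equivalence in the Edwards-Anderson model:\\
Parisi's law bounds the overlap weights to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In their Comment \cite{Com} on the simulations of G.~Hed and E.~Domany \cite{HD},
P.~Contucci and C.~Giardin\`a discuss the relation
\be\label{ide}
p(Q_{12},Q_{34})=\frac23\,p(Q_{12})p(Q_{34})+\frac13\,p(Q_{12})\,\delta(Q_{12}-Q_{34})\;,
\ee
which the Parisi theory predicts for the link overlap. Their reply to its numerical violation rests on a theorem: the replica equivalence, or Ghirlanda-Guerra, identities \cite{GG} hold for the link overlap of the Edwards-Anderson model in the thermodynamic limit, after integration over an interval of temperatures \cite{C,CG}.

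That theorem says nothing about a given volume or a given temperature. It is also linear in the overlap with the last replica, whereas (\ref{ide}) concerns arbitrary functions of the overlaps. Chatterjee \cite{Ch} removed the temperature integral where the free energy is differentiable. Nonlinear functions have been reached by adding perturbations to the Hamiltonian \cite{CMS}, in mean field models \cite{AL}, and for local overlaps as the dimension tends to infinity \cite{ALMP}. The works closest in method to this note are \cite{ALMP,MMP}. From them, and from the papers they cite, we take the observation that the disorder conditioned on some replicas is log-concave, and that the conditioning can be removed by spin flips. There it is combined with the Brascamp-Lieb inequality to bound variances.

This note has two purposes. The first is to prove that one half of replica equivalence holds {\it exactly} and {\it to all orders}: in every finite volume, at every temperature, without perturbation, and for the link and the site overlap alike. The whole law of the Gibbs weight of any range of overlaps is dominated, in convex order, by the law of the Parisi theory. The second is to show that the distance between these two laws is controlled by the violation of (\ref{ide}), the quantity examined in \cite{HD}.

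Let $\Lambda$ be a finite set, $\Sigma=\{-1,1\}^\Lambda$, and
\[
H(\sigma)=-\sum_{X\in{\cal B}}J_X\sigma_X\;,\qquad \sigma_X=\prod_{i\in X}\sigma_i\;,
\]
where ${\cal B}$ is a family of $N$ subsets of $\Lambda$. The couplings are independent and have even, log-concave densities. This includes the Gaussian Edwards-Anderson model in any dimension, with free or periodic boundary conditions. Fix $\beta>0$, write $Z$ for the partition function and $\langle\cdot\rangle$ for the Gibbs average, and let $\sigma^1,\sigma^2,\dots$ be replicas. The symbols $\E$ and $\Pp$ refer to the joint law of couplings and replicas.

By an {\it overlap} we mean any function $c_{ab}=c(\sigma^a\sigma^b)$ of the sitewise product of two replicas. Examples are the site overlap and the link overlap $Q_{ab}=N^{-1}\sum_X\sigma^a_X\sigma^b_X$. For a set $A$ of values put
\[
I_{ab}={\bf 1}\{c_{ab}\in A\}\;,\qquad p=\E I_{12}\;,\qquad
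W=\frac1Z\sum_{\sigma:\;c(\sigma^1\sigma)\in A}e^{-\beta H(\sigma)}\;,
\]
and assume $0<p<1$. Thus $W$ is the weight of the configurations whose overlap with the first replica lies in $A$, and $\langle W\rangle=P_J(A)$ is the overlap distribution of one sample. For $m\ge2$ and $f=f(I_{12},\dots,I_{1m})$ define
\be\label{def}
\Delta_m(f)=p\,\E f+\sum_{l=2}^m\E[fI_{1l}]-m\,\E[fI_{1,m+1}]\;.
\ee
The Ghirlanda-Guerra identities in distributional form say that these numbers vanish. If they do, $W$ has the moments of a variable $B$ with the ${\rm Beta}(p,1-p)$ density
\[
\frac{\sin\pi p}{\pi}\,w^{p-1}(1-w)^{-p}\;,\qquad 0<w<1\;,
\]
which is the mean field law of cluster weights \cite{MPSTV}.

\medskip\noindent
{\bf Theorem 1.} {\it For every volume, temperature, overlap and set $A$ as above:

(a) $\Delta_m(f)\ge0$ for every $m$ and every coordinatewise nondecreasing $f$;

(b) $\E\psi(W)\le\E\psi(B)$ for every convex function $\psi$ on $(0,1)$.}

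\medskip\noindent
{\bf Corollary.} {\it For every connected graph $\Gamma$ on the replicas $1,\dots,k+1$,
\be\label{pat}
\Pp\big(c_{ab}\in A\ \text{for all edges $ab$ of }\Gamma\big)\;\le\;\frac{p(p+1)\cdots(p+k-1)}{k!}\;.
\ee
Moreover, for every $\varepsilon>0$,
\be\label{tail}
\Pp(W\le\varepsilon)\le4\varepsilon^{p}\;,\qquad \Pp(W\ge1-\varepsilon)\le4\varepsilon^{1-p}\;,
\ee
and the same two bounds hold with $P_J(A)$ in place of $W$.}

\medskip
When $A=(q,1]$, the right side of (\ref{pat}) is the Parisi probability that $k+1$ replicas lie in one cluster. So no connected pattern of large overlaps is more likely than in the Parisi theory with the same overlap distribution.

Theorem 1 is optimal in this class of models. The class contains the Sherrington-Kirkpatrick model in zero field. There all the $\Delta_m(f)$ tend to zero when $c$ is the modulus of the site overlap and $A$ is an interval whose endpoints are not atoms of the Parisi measure \cite[Theorems 1.1 and 1.2]{AL}.

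To measure the gap in Theorem 1, let
\[
\delta=\frac{p(1-p)}2-\Var W\;,\qquad
v=\frac23\,p^2+\frac13\,p-\Pp(c_{12}\in A,\;c_{34}\in A)\;.
\]
The number $v$ is the violation of (\ref{ide}) on the square $A\times A$.

\medskip\noindent
{\bf Theorem 2.} {\it One has $0\le\frac34v\le\delta\le30\,v$. For every $f$, monotone or not, and every $\psi\in C^2[0,1]$,
\be\label{two}
|\Delta_m(f)|\le2(m-1)(\max f-\min f)\,\delta\;,\qquad
\frac\delta2\min\psi''\le\E\psi(B)-\E\psi(W)\le\frac\delta2\max\psi''\;.
\ee
The variables $W$ and $B$ can be coupled so that $\E[B\,|\,W]=W$ and $\E(B-W)^2=\delta$.}

\medskip
Hence, along any sequence of volumes and temperatures, (\ref{ide}) holds asymptotically on $A\times A$ if and only if $W$ approaches the Beta law. We also recover the theorem quoted in \cite{Com}, with no temperature integral and with an explicit error.

\medskip\noindent
{\bf Proposition.} {\it Let the couplings be standard Gaussian. For every function $f$ of $m$ replicas,
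\be\label{lin}
\Big|\,\E f\;\E Q_{12}+\sum_{l=2}^m\E[fQ_{1l}]-m\,\E[fQ_{1,m+1}]\,\Big|\le\frac{(\Var f)^{1/2}}{\beta\sqrt N}\;.
\ee
For all real $a,b$,
\be\label{reg}
0<\sqrt{2\delta}\le\big(\E(I_{12}-a-bQ_{12})^2\big)^{1/2}+\frac{|b|}{\beta\sqrt N}\;.
\ee}

The inequalities $\delta\ge0$, $v\ge0$ and (\ref{lin}) are statements about variances. They follow by the method of \cite{ALMP,MMP}, and we prove them for completeness. The contribution of this note is the passage from the variance to all orders, which a variance inequality does not give.

The proof combines two tools. The first is Pr\'ekopa's theorem \cite{Pre}: a marginal of a log-concave function is log-concave. The second is a one-dimensional lemma, which turns the log-concavity of one particular transform of $W$ into a comparison with the Beta law.

We begin with the first. Condition on $\sigma^1=\tau^1,\dots,\sigma^n=\tau^n$, and denote the conditional expectation by $\E_\tau$. If $\rho$ is the density of the couplings, their conditional density is
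\be\label{cond}
M(J)\,Z(J)^{-n}\;,\qquad M(J)={\rm const}\cdot\rho(J)\,e^{-\beta\sum_{l\le n}H(\tau^l)}\;.
\ee
The function $M$ is log-concave, because $H$ is linear in $J$. Split $\Sigma$ into two nonempty sets, which may depend on the $\tau^l$. Let $Z_1$ and $Z_2$ be the corresponding parts of $Z$, and let $W=Z_1/Z$. Then
\be\label{F}
F(y):=\E_\tau\Big[\min\Big\{\frac{e^y}W,\frac1{1-W}\Big\}^n\Big]
=\int M(J)\,\exp\Big(n\min\{y-\log Z_1,\,-\log Z_2\}\Big)\,dJ\;.
\ee
Both $\log Z_1$ and $\log Z_2$ are convex in $J$, so the integrand is log-concave in $(y,J)$. By Pr\'ekopa's theorem, $F$ is log-concave. The minimum is chosen so that the total partition function cancels while $F$ still determines the law of $W$.

\medskip\noindent
{\bf Lemma 1.} {\it Let $n>0$ and let $W$ be a random variable in $(0,1)$ with mean $p$. Suppose that $F(y)=\E[\min\{e^y/W,1/(1-W)\}^n]$ is log-concave. Then there is a nonnegative measure $\lambda$ on $(0,1)$ such that, for all $\varphi\in C^1[0,1]$,
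\be\label{stein}
\E\big[W(1-W)\varphi'(W)-n(W-p)\varphi(W)\big]=\int\varphi'\,d\lambda\;.
\ee
Its total mass is $(n+1)\delta_n$, where $\delta_n=p(1-p)/(n+1)-\Var W$.}

\medskip
The left side of (\ref{stein}) is the Stein operator of the ${\rm Beta}(np,n(1-p))$ law. In that language the lemma bounds the Stein kernel of $W$ by the Beta kernel $w(1-w)/n$; see \cite{Sau} for these notions.

\medskip\noindent
{\it Proof.} Let $Y=\log(W/(1-W))$, let $\nu$ be its law, and write $w=w(y)=e^y/(1+e^y)$, so that $w'=w(1-w)$. Put
\[
g(y)=(1-w)^nF(y)=\E\Big[\min\Big\{\frac wW,\frac{1-w}{1-W}\Big\}^n\Big]\;,\qquad \gamma=w(1-w)\,g\;.
\]
The minimum is at most $1$. Hence $0<g\le1$, and $g\to0$ as $y\to\pm\infty$ by dominated convergence.

We first express $\nu$ through $F$. We have
\[
F(y)=e^{ny}\,\E[W^{-n};Y>y]+\E[(1-W)^{-n};Y\le y]\;,
\]
and differentiation under the expectation in the definition of $F$ gives the right derivative
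\[
F'(y)=n\,e^{ny}\,\E[W^{-n};Y>y]\;.
\]
Thus $s=F'/F$ takes values in $[0,n]$ and is right-continuous. By hypothesis it is nonincreasing. As Stieltjes measures,
\[
dF'=nF'\,dy-n(1-w)^{-n}\,\nu(dy)\qquad\text{and}\qquad dF'=s^2F\,dy+F\,ds\;.
\]
Comparing the two expressions,
\be\label{nu}
n\,\nu(dy)=g\,\big[s(n-s)\,dy-ds\big]\;\ge\;g\,s(n-s)\,dy\;.
\ee

Next define
\[
U=g\,(s-n+nw)\;,\qquad V=(w-p)\,U+n\gamma\;.
\]
Both tend to zero at $\pm\infty$. Almost everywhere,
\[
g'=g\,(s-nw)\;,\qquad \gamma'=\gamma\,\big(s+1-(n+2)w\big)\;.
\]
Using (\ref{nu}) and the identity $(s-nw)(s-n+nw)=n^2w(1-w)-s(n-s)$, we find
\begin{align}
dU&=-n\,\nu(dy)+n(n+1)\,\gamma\,dy\;,\label{dU}\\
dV&=(w-p)\,dU+\big(w(1-w)U+n\gamma'\big)\,dy=-n(w-p)\,\nu(dy)+(n+1)(s-np)\,\gamma\,dy\;.\label{dV}
\end{align}
Integrate (\ref{dU}) over $(y,\infty)$ and over $(-\infty,y]$, and use $\nu\ge0$. This gives
\be\label{Ub}
n(n+1)\int_y^\infty\gamma\;\ge\;-U(y)\;,\qquad n(n+1)\int_{-\infty}^y\gamma\;\ge\;U(y)\;.
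\ee
Since $\E W=p$, integrating (\ref{dV}) over the whole line gives $\int(s-np)\gamma=0$. We may therefore set
\[
D(y)=\int_y^\infty(np-s)\,\gamma=\int_{-\infty}^y(s-np)\,\gamma\;.
\]

We claim that for every $y$
\be\label{key}
n(n+1)\,D(y)\;\ge\;\big(s(y)-np\big)\,U(y)\;.
\ee
If $s(y)\le np$, the monotonicity of $s$ gives $D(y)\ge(np-s(y))\int_y^\infty\gamma$, and the first bound in (\ref{Ub}) applies. If $s(y)\ge np$, it gives $D(y)\ge(s(y)-np)\int_{-\infty}^y\gamma$, and the second bound applies. This proves (\ref{key}).

Now let $R(y)=\E[W-p;\,Y>y]$. Integrating (\ref{dV}) over $(y,\infty)$ yields $nR=V-(n+1)D$. Direct expansion gives
\[
nV=g\,s(n-s)+(s-np)\,U\;.
\]
By (\ref{key}), $n^2R\le g\,s(n-s)$. By (\ref{nu}), the measure $\nu(dy)-nR(y)\,dy$ is then nonnegative.

Let $\lambda$ be the image of $w(1-w)\,[\nu(dy)-nR(y)\,dy]$ under $y\mapsto w$. Fubini's theorem gives
\[
\E[(W-p)\varphi(W)]=\int\varphi'(w)\,R(y)\,w(1-w)\,dy\;,
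\]
and (\ref{stein}) follows. The choice $\varphi(w)=w$ gives the total mass. \hfill$\square$

\medskip\noindent
{\bf Lemma 2.} {\it Under the hypotheses of Lemma 1, let $B$ have the ${\rm Beta}(np,n(1-p))$ law. Then for all $\psi\in C^2[0,1]$
\[
\frac{\delta_n}2\min\psi''\le\E\psi(B)-\E\psi(W)\le\frac{\delta_n}2\max\psi''\;,
\]
and $\E\psi(W)\le\E\psi(B)$ for all convex $\psi$ on $(0,1)$.}

\medskip\noindent
{\it Proof.} Let $L\chi=w(1-w)\chi''-n(w-p)\chi'$. Then
\[
Lw^k=k(k-1+np)\,w^{k-1}-k(k-1+n)\,w^k\;.
\]
The recursion for the Beta moments shows that $\E L\chi(B)=0$ for every polynomial $\chi$. The operator is triangular, with nonzero diagonal entries for $k\ge1$. So for each polynomial $\psi$ there is a polynomial $\chi$ with $L\chi=\E\psi(B)-\psi$. Put $u=\chi''$. By (\ref{stein}) with $\varphi=\chi'$,
\[
\E\psi(B)-\E\psi(W)=\int u\,d\lambda\;.
\]
Differentiating the equation for $\chi$ twice gives
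\[
(2n+2)\,u=\psi''+w(1-w)\,u''+\big(2-4w-n(w-p)\big)\,u'\;.
\]
The coefficient of $u'$ is positive at $w=0$ and negative at $w=1$. Hence the sum of the last two terms is nonnegative where $u$ attains its minimum over $[0,1]$, and nonpositive where it attains its maximum. Therefore
\[
\min\psi''\le(2n+2)\,u\le\max\psi''\qquad\text{on }[0,1]\;.
\]
Since $\lambda\ge0$ has mass $(n+1)\delta_n$, the first assertion holds for polynomials. It extends by approximation in $C^2$.

A continuous convex function on $[0,1]$ is the uniform limit of its Bernstein polynomials, which are convex. A convex function on $(0,1)$ is an increasing limit of maxima of finitely many affine functions. The second assertion follows. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 1.} For $\xi\in\Sigma$, the gauge transformation $J_X\mapsto\xi_XJ_X$, $\sigma^a\mapsto\xi\sigma^a$ preserves the joint law of couplings and replicas. It also leaves $W$ and all overlaps unchanged. Hence the law of $W$ given $\sigma^1=\tau$ does not depend on $\tau$, and equals its unconditional law.

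Apply (\ref{F}) with $n=1$ to the set $\{\sigma:c(\tau\sigma)\in A\}$ and its complement. Both are nonempty because $0<p<1$. Lemmas 1 and 2 then hold with $n=1$ and $\delta_1=\delta$. This proves (b).

Given $J$ and $\sigma^1$, the variables $I_{12},I_{13},\dots$ are independent Bernoulli variables with parameter $W$. Let $\varphi(w)$ be the mean of $f$ when this parameter is $w$. Differentiating the Bernoulli weights shows that $w(1-w)\varphi'(w)$ is the mean of $f\sum_{l=2}^m(I_{1l}-w)$. Therefore
\begin{align*}
\E[W(1-W)\varphi'(W)]&=\sum_{l=2}^m\E[fI_{1l}]-(m-1)\,\E[fI_{1,m+1}]\;,\\
\E[(W-p)\varphi(W)]&=\E[fI_{1,m+1}]-p\,\E f\;.
\end{align*}
Subtracting and using (\ref{stein}),
\be\label{rep}
\Delta_m(f)=\int\varphi'\,d\lambda\;.
\ee
If $f$ is nondecreasing then $\varphi'\ge0$, which proves (a). \hfill$\square$

\medskip\noindent
{\it Proof of the Corollary.} Sidorenko's inequality \cite{Sid} states that, among connected graphs on $k+1$ vertices, the star has the most homomorphisms into any given graph. It extends to graphs with loops and vertex weights: replace each vertex by a proportional number of copies and pass to the limit. For fixed $J$, apply it to $\Sigma$ with the Gibbs weights, joining two configurations when their overlap lies in $A$. We obtain
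\[
\Big\langle\prod_{ab\in\Gamma}I_{ab}\Big\rangle\le\langle W^k\rangle\;.
\]
Theorem 1(b) gives $\E W^k\le\E B^k$, and $\E B^k$ is the right side of (\ref{pat}).

For (\ref{tail}) we may assume $\varepsilon\le1/4$. On $(0,1/2]$ the density of $B$ is at most $p\,2^pw^{p-1}$. Hence
\[
\Pp(W\le\varepsilon)\le\frac{\E(2\varepsilon-W)_+}\varepsilon\le\frac{\E(2\varepsilon-B)_+}\varepsilon\le\frac{2^{2p+1}}{p+1}\,\varepsilon^p\le4\varepsilon^p\;.
\]
By Jensen's inequality $\E(2\varepsilon-P_J(A))_+\le\E(2\varepsilon-W)_+$, so the same bound holds for $P_J(A)$. Replacing $A$ by its complement gives the upper tails. \hfill$\square$

\medskip\noindent
{\it Proof of Theorem 2.} The first bound in (\ref{two}) follows from (\ref{rep}), because $\lambda$ has mass $2\delta$ and $|\varphi'|\le(m-1)(\max f-\min f)$. The second is Lemma 2.

By Strassen's theorem \cite{Str}, the convex order in Theorem 1(b) yields a coupling with $\E[B\,|\,W]=W$. For this coupling $\E(B-W)^2=\Var B-\Var W=\delta$.

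It remains to compare $\delta$ with $v$. Let $h$ be a function on $\Sigma$, which may depend on $\tau^1,\dots,\tau^n$. By (\ref{cond}) and Pr\'ekopa's theorem, the function
\[
x\mapsto\E_\tau\langle e^{xh}\rangle^{-n}=\int M(J)\Big(\sum_\sigma e^{-\beta H(\sigma)+xh(\sigma)}\Big)^{-n}dJ
\]
is log-concave. The second derivative of its logarithm at $x=0$ gives
\be\label{var}
(n+1)\,\E_\tau\langle h\rangle^2\le\E_\tau\langle h^2\rangle+n\,(\E_\tau\langle h\rangle)^2\;.
\ee

Consider the finite-dimensional space of functions $K_{ab}=K(\sigma^a\sigma^b)$ with $\E K_{12}=0$, with the norm $\|K\|^2=\E K_{12}^2$. Define the quadratic forms
\[
t(K)=\E[K_{12}K_{13}]=(K,TK)\;,\qquad r(K)=\E[K_{12}K_{34}]\;,
\]
where $T$ is a symmetric operator. By Jensen's inequality, $0\le r\le t$. Gauge invariance and the exchange of replicas 1 and 2 give
\[
\E[K_{12}\,|\,\sigma^1]=0\;,\qquad
\E[K_{13}\,|\,\sigma^1,\sigma^2]=\E[K_{23}\,|\,\sigma^1,\sigma^2]=(TK)(\sigma^1\sigma^2)\;.
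\]
Apply (\ref{var}) with $n=1$ to $h=K(\tau^1\sigma)$, and with $n=2$ to $h=K(\tau^1\sigma)\mp K(\tau^2\sigma)$. Averaging over $\tau$ yields, in this order,
\[
2t\le\|K\|^2\;,\qquad 4t-3r\le\|K\|^2\;,\qquad 3r\le\|K\|^2-2t+4\|TK\|^2\;.
\]
Set $\delta(K)=\frac12\|K\|^2-t(K)$ and $v(K)=\frac13\|K\|^2-r(K)$. For $K_{12}=I_{12}-p$ these are $\delta$ and $v$. The preceding inequalities say that $0\le T\le\frac12$ and
\be\label{forms}
\tfrac43\big(K,T(\tfrac12-T)K\big)\le v(K)\le\tfrac43\,\delta(K)\;,\qquad v(K)\ge\big(K,(\tfrac13-T)K\big)\;.
\ee
In particular $0\le\frac34v\le\delta$, and both $\sqrt{v(\cdot)}$ and $\sqrt{\delta(\cdot)}$ are seminorms.

Write $K=K_0+K_1$, where $K_0$ and $K_1$ are the spectral components of $K$ on $\{T<\frac14\}$ and $\{T\ge\frac14\}$. By (\ref{forms}),
\[
\delta(K_1)\le4\big(K,T(\tfrac12-T)K\big)\le3v(K)\;,\qquad v(K_1)\le\tfrac43\,\delta(K_1)\le4v(K)\;.
\]
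The triangle inequality then gives $v(K_0)\le9v(K)$. Since $\frac12-x\le3(\frac13-x)$ for $x\le\frac14$, the last bound in (\ref{forms}) gives $\delta(K_0)\le3v(K_0)\le27v(K)$. Finally $\delta(K)=\delta(K_0)+\delta(K_1)\le30\,v(K)$. \hfill$\square$

\medskip\noindent
{\it Proof of the Proposition.} Let ${\cal E}=-H(\sigma^1)$. Gaussian integration by parts gives
\[
\E[{\cal E}f]=\beta N\,\E\Big[f\Big(1+\sum_{l=2}^mQ_{1l}-m\,Q_{1,m+1}\Big)\Big]\;,\qquad
\E{\cal E}^2=N+\beta N\,\E[{\cal E}(1-Q_{12})]\;.
\]
By the first formula, the expression inside the modulus in (\ref{lin}) equals $\Cov({\cal E},f)/(\beta N)$. For $m=2$ and $f=Q_{12}$ this reads $\Cov({\cal E},Q_{12})=2\beta N\,\delta(\bar Q)$, where $\bar Q=Q_{12}-\E Q_{12}$. The second formula then gives
\[
\Var{\cal E}=N-\beta N\,\Cov({\cal E},Q_{12})=N-2\beta^2N^2\,\delta(\bar Q)\;.
\]
Since $\delta(\bar Q)\ge0$, we have $\Var{\cal E}\le N$, and (\ref{lin}) follows from the Cauchy-Schwarz inequality.

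Since $\Var{\cal E}\ge0$, we also have $\delta(\bar Q)\le1/(2\beta^2N)$. Together with $\delta(K)\le\frac12\|K\|^2$ and the triangle inequality for $\sqrt{\delta(\cdot)}$, this gives the upper bound in (\ref{reg}).

Finally $W\ge2^{-|\Lambda|}\exp(-2\beta\sum_X|J_X|)$, so $\E W^{-1}<\infty$, whereas $\E B^{-1}=\infty$. The two laws differ, and the coupling in Theorem 2 forces $\delta>0$. \hfill$\square$

\medskip
These results apply directly to simulations with Gaussian couplings, at the sizes and temperatures actually simulated. By Theorem 2 and (\ref{reg}), $v>0$ in every finite volume. A violation of (\ref{ide}) on $A\times A$ is therefore certain to be present, and its sign is known in advance. Theorem 1 supplies infinitely many further inequalities, with no adjustable parameter, which equilibrium data must satisfy. A measurement of $v$ alone bounds the deviation from the Parisi theory of every identity (\ref{def}) and of the entire law of $W$.

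In summary, at a given value of $p$, the weights $W$ of the Edwards-Anderson model never fluctuate more than those of the Parisi theory, whichever convex function is used to measure the fluctuations. We have not proved that $v$ tends to zero with the volume for every $A$. The linear identities (\ref{lin}) do not by themselves give this, so (\ref{ide}) as an equality of distributions is not established here for the unperturbed three-dimensional model. The argument also does not cover $\pm J$ couplings, which have no log-concave density.

\medskip\noindent
{\bf Remark.} The symmetry and independence of the couplings were used only to remove the conditioning. Formula (\ref{F}) and Lemmas 1 and 2 hold for any log-concave joint density, and with any deterministic term added to $H$. They thus cover Gaussian couplings with nonzero mean and a uniform field. In that generality, given $n$ replicas, the Gibbs weight of any set chosen as a function of them is dominated in convex order by the ${\rm Beta}(np,n(1-p))$ law, where $p$ is now its conditional mean.

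\begin{thebibliography}{99}
\bibitem{Com} P.~Contucci and C.~Giardin\`a, Comment on ``Both site and link overlap distributions are non trivial in 3-dimensional Ising spin glasses'', cond-mat/0611138.
\bibitem{HD} G.~Hed and E.~Domany, cond-mat/0608535v2.
\bibitem{GG} S.~Ghirlanda and F.~Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{C} P.~Contucci, Replica equivalence in the Edwards-Anderson model, cond-mat/0302500.
\bibitem{CG} P.~Contucci and C.~Giardin\`a, The Ghirlanda-Guerra identities, J. Stat. Phys. {\bf 126}, 917 (2007).
\bibitem{Ch} S.~Chatterjee, The Ghirlanda-Guerra identities without averaging, arXiv:0911.4520.
\bibitem{CMS} P.~Contucci, E.~Mingione and S.~Starr, J. Stat. Phys. {\bf 151}, 809 (2013).
\bibitem{AL} P.~M.~Aronow and P.~Lopatto, Overlap structure of mixed even $p$-spin models, arXiv:2609.17442.
\bibitem{ALMP} P.~M.~Aronow, P.~Lopatto, E.~Marinari and G.~Parisi, The local overlap law for the Edwards-Anderson model in high dimension, arXiv:2612.47098.
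\bibitem{MMP} E.~Marinari, J.-C.~Mourrat and G.~Parisi, The Edwards-Anderson model in large dimension, arXiv:2612.39737.
\bibitem{MPSTV} M.~M\'ezard, G.~Parisi, N.~Sourlas, G.~Toulouse and M.~Virasoro, J. Physique {\bf 45}, 843 (1984).
\bibitem{Pre} A.~Pr\'ekopa, Acta Sci. Math. (Szeged) {\bf 34}, 335 (1973).
\bibitem{Sau} A.~Saumard, Weighted Poincar\'e inequalities, concentration inequalities and tail bounds related to the Stein kernels in dimension one, arXiv:1804.03926.
\bibitem{Sid} A.~Sidorenko, Discrete Math. {\bf 131}, 263 (1994).
\bibitem{Str} V.~Strassen, Ann. Math. Statist. {\bf 36}, 423 (1965).
\end{thebibliography}

\end{document}
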